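\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathfrak X}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Haase and Zharkov that
Calabi-Yau toric hypersurfaces carry almost semi-flat K\"ahler metrics which
collapse to a prescribed K\"ahler affine sphere.
\end{abstract}

\title[Collapse to integral affine spheres]{Collapse of Calabi-Yau toric
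hypersurfaces to integral affine spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper we reprove the main theorem of \cite{HZ2}. It starts from a
bi-polyhedral K\"ahler affine structure on a sphere $\Sigma$ with discriminant
$D$. It produces K\"ahler metrics on the associated hypersurfaces $Z_s$, and
subsets $Z_s^\sm\subset Z_s$, with two properties as $|s|\to\infty$:
\begin{itemize}
\item $Z_s^\sm$ embeds into the model torus bundle $W_s$ by a map which is
asymptotically holomorphic and isometric.
\item $(Z_s,Z_s\setminus Z_s^\sm)$ has Gromov-Hausdorff limit $(\Sigma,D)$.
\end{itemize}
The precise statement is Theorem~\ref{thm:main}.

The original proof is the only one known to us. It constructs a foliation from
a regularized dual potential, uses two auxiliary affine structures, imports an
embedding theorem from \cite{HZ1}, and balances six $s$-dependent parameters
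against six error functions. We need none of this. The gradient of the given
potential $\Phi$ already defines a retraction $\pi$ from the exterior of a
polytope onto its boundary $\Sigma$, and on exterior segments
\[
d_\Sigma(\pi x,\pi x')^2\le\pair{\nabla\Phi(x)-\nabla\Phi(x')}{x-x'} .
\]
This inequality survives averaging. So we mollify $\Phi$ once, using exterior
values only and at a scale independent of $s$, restore it on the facets by a
regularized maximum, and let $|s|\to\infty$. We also prove two facts left
implicit in \cite{HZ2}: smoothing creates no shortcuts near $D$, and the rest
of $Z_s$ is close to $Z_s^\sm$ for the \emph{intrinsic} distance.

The Legendre extension of $\Phi$, the way its slopes are used at the toric
boundary, the length bound \eqref{eq:CS}, the formula for the embedding and the
final addition of a small K\"ahler form are ideas from \cite{HZ2}. The monomial
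estimates and charts go back to \cite{GKZ,HZ1,Mik}, and gluing by a regularized
maximum to Richberg \cite{Ric} (cf. \cite[I.5]{Dem}). The map $\pi$ is a
relative of Yamamoto's tropical contractions \cite{Yam}, and the use of normal
cones in Lemma~\ref{lemma:retraction} resembles \cite[\S2.3]{Li23}.

As in \cite{HZ2}, the metrics are not claimed to be Ricci-flat. For the
Ricci-flat problem of \cite{KS} see \cite{Li22,Li23,Li26}. The Gromov-Hausdorff
argument of \cite{Li22} relies on the Bishop-Gromov inequality, which is not
available for an arbitrary prescribed limit.

\begin{notations}\leavevmode
\begin{itemize}
\item $\Delta\subset(\R^d)^*$ and $\Delta^\vee\subset\R^d$, $d\ge2$, are dual
reflexive polytopes, $\pair{\Delta}{\Delta^\vee}\le1$.
\item $\lambda,\nu$ are generic integral heights on their lattice points, with
$\lambda(0)=\nu(0)=0$, inducing central triangulations $S*\{0\}$ and $T*\{0\}$.
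They are the $\lambda_0,\nu_0$ of \cite[\S4.3]{HZ2}.
\item $m$ denotes a lattice point of $\Delta$, $v$ a vertex of $S$, and $w$ a
vertex of $T$.
\item $X_T\supset\G=(\C^*)^d$ is the toric variety of the fan over $T$. Its
$w$-th divisor is reached as $\log|z|\to+\infty\cdot w$. Smoothness is meant in
the orbifold sense.
\item Constants $C$ depend only on the input data. Terms $O(1/\log|s|)$ and
$o(1)$ may depend on all choices made before $s$.
\end{itemize}
\end{notations}

\section{The model: the sphere and its torus bundles}
\subsection{The K\"ahler affine sphere}
Put $\ell_m(x)=\pair mx+\lambda(m)$ and $L=\max_m\ell_m$. The polytopes
\[
P=\{x: L(x)=0\},\qquad Q=\{y:\pair yw+\nu(w)\le0\text{ for all }w\}
\]
are simple, with facets labeled by the $v$ and the $w$ respectively. There is
$c>0$ such that for every $x\in\R^d$
\begin{equation}\label{eq:generic}
\{m:\ell_m(x)\ge L(x)-c\}\text{ is the vertex set of a simplex of }S*\{0\}.
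\end{equation}
Indeed, for any other set $I$ the barycenter of the points $(m,\lambda(m))$,
$m\in I$, lies strictly below the upper hull of all lifted points. Hence the
mean of these $\ell_m$ is at most $L-c_I$, with $c_I>0$.

A bi-polyhedral structure of type $(\lambda,\nu)$ is specified in \cite{HZ2} by
Legendre dual convex functions $\Phi$ on $P$ and $\hat\Phi$ on $Q$. We identify
$\Sigma$ with $\partial P$ and extend $\Phi$ to $\R^d$ as
$\max_{y\in Q}(\pair yx-\hat\Phi(y))$. The following is all we use of this
set-up.
\begin{itemize}
\item[(K1)] $\Phi$ is convex and $C^1$, its gradient takes values in $Q$, and
$\nabla\Phi:\Sigma\to\partial Q$ is a homeomorphism. The open facets of $P$ are
called $U_v$, and the preimages in $\Sigma$ of the open facets of $Q$ are
called $V_w$. The complement $D$ of all these sets has codimension two.
\item[(K2)] If $\overline U_v$ meets $\overline V_w$, then $\pair vw=1$.
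\item[(K3)] The affine \emph{charts} of $\Sigma\setminus D$ are the pairs
$(O,w)$ with $O=V_w$, or with $O=U_v$ and $\pair vw=1$. The coordinate is the
class $x/w\in\R^d/w$. Fix a covector $y_w$ with $\pair{y_w}w=-\nu(w)$. Then
$(\Phi-y_w)|_O$ is a smooth function of $x/w$, and its Hessian is the
Riemannian metric $g$.
\end{itemize}

For a convex function $F$ write
$\Gamma_F(x,x')=\pair{\nabla F(x)-\nabla F(x')}{x-x'}$. If $F$ is smooth along
$[x,x']$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\bigl(\text{length of $[x,x']$ for }\Hess F\bigr)^2\le\Gamma_F(x,x').
\end{equation}
The limit space is the completion of $(\Sigma\setminus D,g)$, which is
identified with $\Sigma$ in \cite{HZ2}. We need only that its distance
$d_\Sigma$ extends continuously to $\Sigma\times\Sigma$. This holds because, by
\eqref{eq:CS}, each closed facet maps continuously to the completion, and two
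facets can meet only in a ridge, where $D$ is nowhere dense.

\subsection{The hypersurfaces and the torus bundles}\label{sec:W}
Let $t=\log|s|$. On $\G$ we use the coordinate
$\zeta=x+i\theta=t^{-1}\log z$, the map $\Log z=x$, and the \emph{flat} metric
$|d\zeta|^2$. We do the same on the quotient $p_w:\G\to\G/w$ by the
one-parameter subgroup $w$. A \emph{tube} is a preimage under $\Log$. Its torus
fibers have flat diameter $O(1/t)$. A field of quadratic forms $G$ on the base
of a tube defines the semi-flat tensor $G^\sfl=G(dx,dx)+G(d\theta,d\theta)$.

We identify real $(1,1)$-forms with their symmetric tensors and put
$dd^c=2i\partial\bar\partial$, so that $dd^c(F\circ\Log)=(\Hess F)^\sfl$. By
$[\nu]$ we mean the class of the toric K\"ahler forms with moment polytope $Q$,
angles having period $2\pi$.

Fix coefficients $a_m\in\C^*$, $m\ne0$, and put
\[
u_m=a_ms^{\lambda(m)}z^m,\qquad\text{so that}\quad |u_m|=|a_m|e^{t\ell_m(x)}.
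\]
The hypersurface $Z_s\subset X_T$ is the closure of $\{\sum_{m\ne0}u_m=1\}$.
For large $|s|$ it is a suborbifold transversal to the toric strata
\cite{Bat,GKZ}.

As in \cite{HZ2}, our structure is a member of a continuous family. Up to a
rescaling which changes neither the metric nor the complex structure, $W_s$ is
built from the member $g_s$ of type $(\lambda+t^{-1}\log|a|,\nu)$. It is glued
by the maps $p_w$ from tubes in $\{u_v=1\}$ over the facets and tubes in $\G/w$
over the sets $V_w$. Thus in every chart $W_s$ is a tube with the standard
complex structure and the metric $g_s^\sfl$. Continuity of the family is
understood as in the estimates of \cite[\S4.2]{HZ2}: a compact part of a chart
of $g$ lies in the corresponding chart of $g_s$ for large $|s|$, and
$g_s\to g$ uniformly on it. (If all $|a_m|=1$, then $g_s=g$.)

\section{The retraction and K\"ahler potentials}
This section is convex geometry and does not involve $s$. Let $E$ be the
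complement of the interior of $P$.

\subsection{Retraction}
\begin{lemma}\label{lemma:retraction}
The set $E$ consists of the points $x=q+\sum r_ww$, where $q\in\Sigma$,
$r_w\ge0$, and the sum is over the $w$ with $q\in\overline V_w$. For such a
point $\nabla\Phi(x)=\nabla\Phi(q)$, and
\begin{equation}\label{eq:ell}
L(x)=\sum r_w,\qquad \ell_m(x)-L(x)=\ell_m(q)-\sum r_w\bigl(1-\pair mw\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $H$ be the support function of $Q$, so that $\Phi(p+r)\le\Phi(p)+H(r)$. The
sums $r=\sum r_ww$ in question form the normal cone of $Q$ at $\nabla\Phi(q)$.
For them $H(r)=\pair{\nabla\Phi(q)}r$, so the tangent plane of $\Phi$ at $q$
touches the graph at $q+r$ too, and the gradients agree. Next,
$\ell_m(q+r)\le\sum r_w$ for all $m$, and by (K2) equality holds for $m=v$
when $q\in\overline U_v$. This gives \eqref{eq:ell} and $q+r\in E$.

Conversely, given $x\in E$, minimize $\Phi(p)+H(x-p)$ over $p\in P$. Moving $p$
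toward $x$ does not increase this function, so there is a minimizer
$q\in\Sigma$. The first order condition gives a point $y\in Q$ at which $x-q$
is normal, with $y=\nabla\Phi(q)+\sum b_vv$, $b_v\ge0$, summed over the $v$
with $q\in\overline U_v$. Choose $w$ with $q\in\overline V_w$. By (K2),
$\sum b_v=\pair yw+\nu(w)\le0$. Hence $y=\nabla\Phi(q)$.
\end{proof}

So $\pi(x):=q=(\nabla\Phi|_\Sigma)^{-1}\nabla\Phi(x)$ is a continuous retraction
of $E$ onto $\Sigma$. We extend it to $P$ minus an interior point by radial
projection. By \eqref{eq:ell}, $|\pi x-x|\le C\operatorname{dist}(x,\Sigma)$.

\begin{lemma}\label{lemma:key}
Let $x,x'\in E$.
\begin{enumerate}
\item If $[x,x']\subset E$, then $d_\Sigma(\pi x,\pi x')^2\le\Gamma_\Phi(x,x')$.
\item If $\pi x,\pi x'\in U_v$ and $\xi=x-x'$ is parallel to $U_v$, then
$\Gamma_\Phi(x,x')\le\bar g(\xi,\xi)$, where $\bar g$ is the mean of $g$ over
$[\pi x,\pi x']$.
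\end{enumerate}
\end{lemma}
\begin{proof}
Since $x-\pi x$ is normal to $Q$ at $\nabla\Phi(x)=\nabla\Phi(\pi x)$, and
likewise for $x'$, we have
\begin{equation}\label{eq:monotone}
\Gamma_\Phi(\pi x,\pi x')\le\Gamma_\Phi(x,x').
\end{equation}

(1) The convex sets $\{\ell_v=L\}$ cover $E$, and by \eqref{eq:ell} they
retract into the $\overline U_v$. Within one of them the claim follows from
\eqref{eq:CS} and \eqref{eq:monotone}. In general, cut $[x,x']$ into such
pieces, of relative lengths $\alpha_i$. On the $i$-th piece $\Gamma_\Phi$
equals $\alpha_i\gamma_i$, where $\sum\gamma_i=\Gamma_\Phi(x,x')$. Now use
$(\sum\sqrt{\alpha_i\gamma_i})^2\le\sum\gamma_i$.

(2) With $e=\pi x-\pi x'$, inequality \eqref{eq:monotone} reads
$\bar g(e,e)\le\bar g(e,\xi)$. Therefore
$\Gamma_\Phi(x,x')=\bar g(e,\xi)\le2\bar g(e,\xi)-\bar g(e,e)\le\bar g(\xi,\xi)$.
\end{proof}

\subsection{Regularization from outside}
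Fix a smooth probability density $\rho$ with compact support in the interior of
$P$. For $0<h\le1$ set
\[
A_px=x+h(x-p),\qquad F_h(x)=\frac1{1+h}\int\Phi(A_px)\rho(p)\,dp .
\]
The dilations $A_p$, $p\in\operatorname{supp}\rho$, map an open neighborhood
$E_h$ of $E$ into $E$. The function $F_h$ is a rescaled convolution, so it is
smooth and convex, $\nabla F_h\in Q$, $|\Hess F_h|\le C/h$, and $F_h\to\Phi$ in
$C^1$ on bounded sets as $h\to0$. Let $c_w$ be the function on $\R^d$ which is
linear on the cones over $T$, equals $1$ at $w$, and vanishes at the other
vertices.

\begin{prop}\label{prop:F}\leavevmode
\begin{enumerate}
\item There is $R$, independent of $h$, such that
$\partial_wF_h=\partial_w\Phi=-\nu(w)$ wherever $c_w\ge R$.
\item Let $K\subset V_w$ be compact. For small $h$, near $K+\R_{\ge0}w$ the
function $F_h-y_w$ depends only on $x/w$. Its Hessian tends to $g$ uniformly on
$K$ as $h\to0$.
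\item Let $K\subset U_v$ be compact and $\epsilon>0$. For small $h$ we have
$\Hess(F_h|_{U_v})\le(1+\epsilon)g$ on $K$.
\item A path in $E_h$ joining $x,x'\in E$ has $\Hess F_h$-length at least
$d_\Sigma(\pi x,\pi x')-C\sqrt h$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) On $E$ we have $r_w=c_w(x-\pi x)\ge c_w(x)-C$. So for large $R$ the points
$x$ and $A_px$ lie in $E$ and have $r_w>0$. At such points $\nabla\Phi$ is in
the $w$-th facet of $Q$.

(2) The set $V_w+\R_{\ge0}w=E\cap\pi^{-1}(V_w)$ is open in $E$, so it contains
the relevant points $A_px$. On it $\Phi-y_w$ is the smooth potential of (K3),
pulled back from $\R^d/w$. We are mollifying that potential.

(3) We have
\begin{equation}\label{eq:average}
(1+h)\,\Gamma_{F_h}(x,x')=\int\Gamma_\Phi(A_px,A_px')\rho(p)\,dp .
\end{equation}
Apply Lemma~\ref{lemma:key}(2) and let $x'\to x$ in $U_v$. This bounds
$\Hess(F_h|_{U_v})$ at $x$ by $(1+h)\int g(\pi A_px)\rho(p)\,dp$, which tends
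to $g(x)$ uniformly on $K$.

(4) Let $d_h(x,x')$ be the $L^2(\rho)$-norm of
$p\mapsto d_\Sigma(\pi A_px,\pi A_px')$. It is a pseudo-metric on $E_h$. By
\eqref{eq:average} and Lemma~\ref{lemma:key}(1), $d_h^2\le(1+h)\Gamma_{F_h}$ on
segments in $E_h$. Summing over fine subdivisions, the path has length at least
$d_h(x,x')/\sqrt{1+h}$. It remains to see that
$d_\Sigma(\pi A_px,\pi x)\le C\sqrt h$ for $x=q+r\in E$, $q=\pi x$. For this
apply Lemma~\ref{lemma:key}(1) to the segment from $q+(1+h)r$ to
$A_px=q+(1+h)r+h(q-p)$. It lies in $\{\ell_v\ge0\}\subset E$ if
$q\in\overline U_v$.
\end{proof}

Near the toric orbit of a simplex $\tau\in T$ we have $c_w\ge R$ for all
$w\in\tau$. If $y$ is in the corresponding face of $Q$, then by (1) the
function $F_h-y$ depends there only on $x$ modulo the span of $\tau$, so it is
smooth across the orbit. This is the condition for
\[
\omega_h:=dd^c(F_h\circ\Log)\ge0
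\]
to extend to a smooth form on $X_T$ in the class $[\nu]/t$. For the same reason
$\nabla\Phi\circ\Log$, and hence $\pi\circ\Log$, extends continuously to the
toric boundary.

\section{Geometry of the hypersurfaces}
From now on $|s|$ is large, depending on all previous choices. At a point of
$Z_s\cap\G$ some $|u_m|$ is at least $1/C$, so $\Log z$ is within $C/t$ of $E$.
We obtain a continuous map
\[
\mu=\pi\circ\Log:Z_s\to\Sigma .
\]
A quantity is \emph{negligible} if it is $O(e^{-\kappa t})$ for some
$\kappa>0$. Derivatives are measured in the flat metric.

\subsection{Charts and the embedding}
\begin{lemma}\label{lemma:chart}
Let $(O,w)$ be a chart and $K\subset O$ a compact set.
\begin{enumerate}
\item If $O=U_v$, then on $\mu^{-1}(K)$ we have $\Log z=\mu(z)+O(1/t)$, and
$\log u_v|_{Z_s}$ is negligible in $C^1$. In particular $T_zZ_s$ is negligibly
close to $v^\perp\otimes\C$.
\item The map $p_w$ is a holomorphic chart of $Z_s$ near $\mu^{-1}(K)$, and
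$\Log p_w(z)=\mu(z)/w+O(1/t)$. The image of $\mu^{-1}(K)$ contains the tube
over any given compact subset of the interior of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarging $K$, we may treat points of the toric boundary by continuity.

(1) By \eqref{eq:ell} the monomials $u_m/u_v$, $m\ne0,v$, are negligible in
$C^1$. Hence so is $\log u_v=-\log(1+\sum_{m\ne0,v}u_m/u_v)$. Then
$L(\Log z)=O(1/t)$, and \eqref{eq:ell} gives the first claim.

(2) Let $q$ range over a compact neighborhood of $K$ in $O$, and let
$\Log z_0=q$. Parametrize the fiber of $p_w$ through $z_0$ by $z=z_0\eta^{-w}$,
where $\eta=0$ is its point on the $w$-th divisor. Then $\Log z=q+rw$ with
$r=-t^{-1}\log|\eta|$, and the equation of $Z_s$ becomes
\[
\eta=\sum_{m\ne0}u_m(z_0)\,\eta^{1-\pair mw}.
\]
The polynomial on the right has a bounded constant term. Its other coefficients
are negligible, by (K2) and \eqref{eq:generic}. By Rouch\'e's theorem any
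sufficiently large fixed disc contains exactly one solution, and it is simple.
So the points of $Z_s$ in these fibers with $r\ge-O(1/t)$ form a holomorphic
section of $p_w$.

On this section $\mu=q+O(1/t)$. For $O=V_w$ this is because $\pi(q+rw)=q$ when
$r\ge0$, and for $O=U_v$ because $|\eta|\to|a_v|$. Conversely, if
$\mu(z)\in K$, then $\Log z$ is on the ray $\mu(z)+\R_{\ge0}w$ or within
$O(1/t)$ of $\mu(z)$. As $w$ is transversal to the facets meeting $K$, the
point $z$ lies on the section.
\end{proof}

We regard a smooth function on $U_v$ as a function on $Z_s$, over compact parts
of $U_v$, by evaluating it at the orthogonal projection of $\Log z$ to the
facet.

Assign to each $V_w$ the vector $w$, and to each $U_v$ some $w$ with
$\pair vw=1$. Average these vectors by a partition of unity. The result is a
smooth map $\X:\Sigma\setminus D\to\R^d$ with $\pair v\X=1$ on $U_v$ and $\X=w$
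near $V_w\setminus\bigcup U_v$. Given an open set $B\Subset\Sigma\setminus D$,
cover $\overline B$ by open sets $U_v'\Subset U_v$ and $V_w'\Subset V_w$ such
that $\X=w$ near $\overline{V_w'}$. Define
\[
\psi(z)=p_w(z)\ \text{ on }\mu^{-1}(V_w'),\qquad
\psi(z)=z\cdot u_v(z)^{-\X}\in\{u_v=1\}\ \text{ on }\mu^{-1}(U_v').
\]

\begin{lemma}\label{lemma:embedding}
The map $\psi$ is an open embedding of $\mu^{-1}(B)$ into $W_s$. Over each
$U_v'$ and $V_w'$, in the holomorphic charts $p_w$ on both sides, it is
negligibly $C^1$-close to the identity.
\end{lemma}
\begin{proof}
The two formulas agree on overlaps, where $\X=w$. The estimate is
Lemma~\ref{lemma:chart}(1). The base point of $\psi(z)$, viewed in $\R^d$, is
$\mu(z)+O(1/t)$. So two points with the same image lie in the tube over a small
ball in one chart. There a $C^1$-small perturbation of the identity is
injective.
\end{proof}

\subsection{The K\"ahler form}
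The form $\omega_h$ is nearly right over the $V_w$. Over the $U_v$ it may be
too small, and we correct this.

\begin{lemma}\label{lemma:form}
Fix $B$ and $\epsilon>0$. For small $h$ there is a smooth $(1,1)$-form $\omega$
on $Z_s$ in the class $[\nu]/t$ such that:
\begin{enumerate}
\item $\omega\ge(1-\epsilon)\omega_h$, and $\omega=\omega_h$ outside the
preimage of a compact subset of $\bigcup U_v$ independent of $h$.
\item In the charts over $U_v'$ and $V_w'$ we have
$|\omega-g^\sfl|\le\epsilon$, both in the flat norm and in that of $g^\sfl$.
\item Over compact subsets of $U_v$ we have $\omega=(\Hess F)^\sfl+o(1)$, where
$F$ is convex on $U_v$, independent of $s$, and $|\nabla F|\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\chi\in C_c^\infty(\bigcup U_v)$ equal to $1$ near all
$\overline{U_v'}$, and a smooth convex function $M$ on $\R$ with $M=0$ on
$(-\infty,\frac13]$ and $M'=1$ on $[\frac23,\infty)$. Fix $\delta>0$ so that
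$\delta\chi$ and $\delta M(\chi)$ are sufficiently $C^2$-small, in terms of
$\epsilon$ and $g$. On the open facets put
\[
f=\chi+(\Phi-F_h)/\delta,\qquad F=F_h+\delta M(f).
\]
For small $h$ we have $|f-\chi|<\frac13$, so $M(f)$ is supported in
$\operatorname{supp}\chi$. On $Z_s$ set
\[
\omega:=\omega_h+\delta\,dd^cM(f)
=(1-M')\,\omega_h+M'\,\omega'+\delta M''\,df\wedge d^cf,
\]
where $\omega'=\omega_h+\delta\,dd^cf$. By Lemma~\ref{lemma:chart}(1), over a
compact part of $U_v$ each of these forms is determined up to $o(1)$ by the
restriction of its potential to $U_v$. For $\omega'$ this restriction is
$\Phi+\delta\chi$, so $\omega'$ is close to $g^\sfl$. By
Proposition~\ref{prop:F}(3), $\omega'\ge(1-\epsilon)\omega_h$ over a
neighborhood of $\operatorname{supp}\chi$. As $0\le M'\le1$ and $M''\ge0$, this
proves (1). The same chain rule on $U_v$ shows that $F$ is convex, with
gradient between $\nabla F_h$ and $\nabla(\Phi+\delta\chi)$. This proves (3).

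Over $U_v'$ we have $\omega=\omega'$. Over $V_w'$,
Proposition~\ref{prop:F}(2) shows that $\omega_h$ is close to $g^\sfl$, and
that $f\to\chi$ in $C^2$ on the facets as $h\to0$. So the added term is close
to $(\delta\Hess M(\chi))^\sfl$, which is small. This proves (2).
\end{proof}

\subsection{Short paths}
Let $K_h$ be the union of the compact convex sets
$\{q\in U_v:\ell_m(q)\le-h\text{ for }m\ne0,v\}$. The $K_h$ exhaust
$\bigcup U_v$ as $h\to0$.

\begin{lemma}\label{lemma:paths}
Fix $\epsilon>0$. For small $h$, every $z\in Z_s\cap\G$ is joined to
$\mu^{-1}(K_h)$ by a path in $Z_s$ of $\omega_h$-length at most $\epsilon$.
\end{lemma}
\begin{proof}
Let $q=\mu(z)$. First we bring $\Log z$ within $Ch$ of $q$. We may assume that
$\Log z=q+\sum r_ww$ with $\max r_w>h$. Consider
\[
x(\alpha)=q+\sum\min(r_w,\alpha)\,w,\qquad
\dot x(\alpha)=\sum_{r_w>\alpha}w,
\]
as $\alpha$ decreases from $\max r_w$ to $h$. Let $\zeta(\alpha)$ be the path
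in $Z_s\cap\G$ which starts at $z$ and for which $\dot\zeta$ is the flat
orthogonal projection of $\dot x$ to $TZ_s$. It exists on the whole interval
because $Z_s\cap\G$ is complete in the flat metric.

The tangent space is the kernel of $\xi=\sum u_mm$. By \eqref{eq:generic} the
leading terms of $\xi$ have linearly independent exponents, so
$|\xi|\ge e^{tL}/C$. On the other hand, on $Z_s$
\[
\pair\xi w=1-\sum_{m\ne0}\bigl(1-\pair mw\bigr)u_m .
\]
If $r_w>\alpha$, then by \eqref{eq:ell} each term on the right is at most
$Ce^{t(L-\alpha)}$ in modulus, as long as
$|\operatorname{Re}\zeta-x|\le1/t$. Hence
$|\dot\zeta-\dot x|\le Ce^{-t\alpha}$. The integral of this bound over
$\alpha\ge h$ is negligible, so the proviso holds throughout.

Up to $o(1)$, the $\omega_h$-length of $\zeta$ is thus the integral of
$\Hess F_h(\dot x,\dot x)^{1/2}$ along $\operatorname{Re}\zeta$. For
$\alpha\ge R+C$ the integrand vanishes by Proposition~\ref{prop:F}(1). The rest
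of the path $x(\alpha)$ consists of at most $d$ segments in a fixed bounded
set, on which $\nabla\Phi$ is constant. Since $\nabla F_h\to\nabla\Phi$
uniformly on that set, \eqref{eq:CS} makes the length less than $\epsilon/2$
for small $h$.

Now let $|\Log z-q|\le Ch$. By \eqref{eq:generic} there is a maximal simplex
$\{v_1,\dots,v_d\}$ of $S$ such that $\ell_m(q)<-c$ for all other $m\ne0$. Let
$e$ be the sum of these other monomials. We may assume
$\operatorname{Re}(u_{v_1}+e)\ge1/(2d)$ at $z$. Then $\ell_{v_1}(q)\ge-Ch$, so
$e/u_{v_1}$ is negligible in $C^1$ on the tube over a ball around $q$ whose
radius is independent of $h$ and $q$. Put $b_1=u_{v_1}+e$ and $b_j=u_{v_j}$ for
$j>1$. On the universal cover of the tube the $t^{-1}\log b_j$ are coordinates,
negligibly $C^1$-close to affine ones, and $Z_s$ is exactly $\{\sum b_j=1\}$.

Follow the straight line $\kappa\,b(z)+(1-\kappa)(1,0,\dots,0)$ as $\kappa$
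decreases from $1$ to $e^{-C_1ht}$. Its first coordinate runs along a segment
with real part at least $1/(2d)$ and modulus at most $e^{Cht}$. So each
$\log b_j$ has total variation at most $Cht$. The path therefore has flat
length at most $Ch$, stays in the tube, and has $\omega_h$-length at most
$C\sqrt h$. If the constant $C_1$ is large enough, then at the endpoint
$u_{v_1}=1+o(1)$ and all other $|u_m|\le e^{-2ht}$. Such a point lies in
$\mu^{-1}(K_h)$.
\end{proof}

\subsection{The Gromov-Hausdorff limit}
\begin{thm}[Haase-Zharkov {\cite[Theorem 4.5]{HZ2}}]\label{thm:main}
For large $|s|$ there are K\"ahler metrics on $Z_s$ in the class
$[\nu]/\log|s|$, open subsets $Z_s^\sm\subset Z_s$, and embeddings
$\psi_s:Z_s^\sm\hookrightarrow W_s$, such that as $|s|\to\infty$:
\begin{itemize}
\item The metric and the complex structure pulled back from $W_s$ differ from
those of $Z_s$ by $o(1)$, uniformly on $Z_s^\sm$.
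\item With the intrinsic distance of $Z_s$, the pairs
$(Z_s,Z_s\setminus Z_s^\sm)$ have Gromov-Hausdorff limit $(\Sigma,D)$.
\end{itemize}
\end{thm}
\begin{proof}
It suffices to achieve errors at most $C\epsilon$ for a fixed small $\epsilon$
and all large $|s|$, for we can then let $\epsilon$ tend to $0$ slowly with
$|s|$.

Choose finitely many points $q_i\in\bigcup U_v$ which are $\epsilon^2$-dense in
each facet for the Euclidean distance. By \eqref{eq:CS} they are
$C\epsilon$-dense for $d_\Sigma$. Join each pair by a path in
$\Sigma\setminus D$ of length at most $d_\Sigma(q_i,q_j)+\epsilon$. Let
$B\Subset\Sigma\setminus D$ be an open set containing these paths and all
points at distance at least $\epsilon$ from $D$. Put $Z_s^\sm=\mu^{-1}(B)$, fix
a small $h$, and take $\psi$ and $\omega$ as above. Since $g_s\to g$,
Lemmas~\ref{lemma:embedding} and \ref{lemma:form}(2) give the first assertion
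for $\omega$.

Let $d_\omega$ be the path pseudo-distance of $\omega\ge0$ on $Z_s$. The toric
boundary has real codimension two in $Z_s$, so we may restrict attention to
points and paths in $\G$. Their images under $\Log$ lie in $E_h$, within $C/t$
of $E$. Proposition~\ref{prop:F}(4) and Lemma~\ref{lemma:form}(1) give
\begin{equation}\label{eq:lower}
d_\Sigma(\mu z,\mu z')\le d_\omega(z,z')+C\epsilon .
\end{equation}

For the opposite bound, Lemma~\ref{lemma:chart}(2) provides points $z_i$ with
$\mu(z_i)=q_i+o(1)$. It also lets us lift paths chart by chart, keeping
$\theta$ constant and passing between lifts at a cost $o(1)$. By
Lemma~\ref{lemma:form}(2),
\[
d_\omega(z_i,z_j)\le d_\Sigma(q_i,q_j)+C\epsilon .
\]
Given any $z$, follow the path of Lemma~\ref{lemma:paths} until it first meets
$\mu^{-1}(K_h)$. Up to that moment $\omega=\omega_h$, as $h$ is small. Continue
by lifting a segment of Euclidean length at most $\epsilon^2$ which ends at
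some $q_i$ in the same facet. By Lemma~\ref{lemma:form}(3) and \eqref{eq:CS} we
get $d_\omega(z,z_i)\le C\epsilon$, and then $d_\Sigma(\mu z,q_i)\le C\epsilon$
by \eqref{eq:lower}. The triangle inequality now gives
$d_\omega(z,z')\le d_\Sigma(\mu z,\mu z')+C\epsilon$. So $\mu$ distorts
distances by at most $C\epsilon$, and its image is $C\epsilon$-dense.

The set $\mu(Z_s\setminus Z_s^\sm)$ lies within $\epsilon$ of $D$. Conversely,
$D$ is nowhere dense, so it lies within $\epsilon$ of a finite subset of
$\Sigma\setminus(D\cup\overline B)$. By Lemma~\ref{lemma:chart}(2) that subset
is within $o(1)$ of $\mu(Z_s\setminus Z_s^\sm)$. This gives the second
assertion for $\omega$.

Finally, fix $s$ and a K\"ahler form $\omega_0$ in the class $[\nu]/t$. As
$\kappa\downarrow0$, the continuous functions $d_{\omega+\kappa\omega_0}$
decrease to the continuous function $d_\omega$, uniformly by Dini's theorem.
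Also $\kappa\omega_0\to0$ uniformly in the charts over $\overline B$. So for
small $\kappa$ the K\"ahler form $(\omega+\kappa\omega_0)/(1+\kappa)$ satisfies
all the estimates.
\end{proof}

\begin{remark}
The class is exactly $[\nu]/\log|s|$, where \cite{HZ2} allows a factor
$1+o(1)$. The metrics and their limit are obtained from the single structure of
type $(\lambda,\nu)$. The family of \S\ref{sec:W} serves only to define $W_s$
and to replace $g$ by $g_s$ in the first assertion.
\end{remark}

\end{document}
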